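\documentclass[12pt]{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\CL{{\mathcal L}}
\def\CD{{\mathcal D}}
\def\CV{{\mathcal V}}
\def\C{{\mathbb C}}
\def\H{{\mathbb H}}
\def\R{{\mathbb R}}
\def\fa{{\mathfrak a}}
\def\db{\bar\partial_b}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Riesz transforms for the Kohn Laplacian]
{Riesz transforms for the Kohn Laplacian:\\ the dimension-free range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the Riesz transforms and Szeg\"o projections of the
$\db$ complex satisfy dimension-free $L^p$ bounds. On a complete strictly
pseudoconvex manifold of dimension $2n+1$ with nonnegative Webster--Ricci
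curvature, such bounds hold on $(0,q)$-forms when $|1/p-1/2|$ stays below
$\sqrt{q(n-q)}/n$. Above this threshold the norms grow exponentially with
$n$, whatever the manifold, and on Heisenberg groups we find the exact rate.
We also describe the Folland--Stein operators and, up to boundary behaviour,
the homogeneous radial multipliers which admit dimension-free bounds.
\end{abstract}

\maketitle

\section{Introduction}

This paper has two goals. The first is a dimension-free $L^p$ theorem for the
Riesz transforms of the tangential Cauchy--Riemann complex, on Heisenberg
groups and on CR manifolds of nonnegative Ricci curvature. The range of $p$
in this theorem depends on the degree of the forms. The second goal is to show
that the range cannot be enlarged, and to compute how fast the norms grow
outside it. For this we pass to special Hermite expansions by transference,
and return by a converse transference which loses only a power of the
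dimension. We begin with some notation.

Let $\H^n=\C^n\times\R$, with product
$(z,t)(w,s)=(z+w,t+s+\frac12\im z\cdot\bar w)$ and left invariant fields
$$ T=\partial_t,\qquad Z_j=2\partial_{z_j}+\tfrac i2\bar z_jT,\qquad
\bar Z_j=2\partial_{\bar z_j}-\tfrac i2 z_jT. $$
The sublaplacian and the Folland--Stein operators are
$$ \CL=-\frac12\sum_{j=1}^n(Z_j\bar Z_j+\bar Z_jZ_j),\qquad
\CL_\alpha=\CL+i\alpha T. $$
On $(0,q)$-forms $u=\sum_Ju_J\,d\bar z^J$, with $|u|^2=\sum_J|u_J|^2$, we have
$\db u=\sum_jd\bar z_j\wedge\bar Z_ju$. The Kohn Laplacian
$\Box_b=\db\db^*+\db^*\db$ acts on each coefficient as $\CL_{n-2q}$.

More generally, let $M$ be a strictly pseudoconvex CR manifold of dimension
$2n+1$ with a contact form $\vartheta$. We measure forms by the Levi metric and
integrate against $\vartheta\wedge(d\vartheta)^n$. We call $M$ \emph{complete}
if its Carnot--Carath\'eodory distance is complete, and we write $\Ric$ for the
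Webster--Ricci endomorphism. On $(0,q)$-forms define
$$ R_q=\db\,\Box_b^{-1/2},\qquad S_q=I-R_q^*R_q, $$
where $R_q$ is zero on harmonic forms. Thus $R_q$ is the Riesz transform of the
complex, and the Szeg\"o projection $S_q$ is the orthogonal projection onto
$\ker\db$. Throughout, $1<p<\infty$, $p'=p/(p-1)$, and $\|\cdot\|_p$ also
denotes the operator norm on $L^p$.

On $\H^n$ these operators are singular integrals of the kind treated by
Folland and Stein \cite{FS}, so they are bounded on every $L^p$, with constants
depending on $n$. For the sublaplacian on functions one knows more. Coulhon,
M\"uller and Zienkiewicz \cite{CMZ} proved that the vector formed by the
$Z_j\CL^{-1/2}$ and $\bar Z_j\CL^{-1/2}$ is bounded on $L^p(\H^n)$ uniformly in
$n$; see also Lust-Piquard \cite{LP}. Sanjay and Thangavelu \cite{ST} obtained
such bounds on the reduced Heisenberg group, for $T\CL^{-1}$, and for certain
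transforms of higher order. Recently Mao, Wang and Zhang \cite{MWZ}, following
Ouyang, Spector and Stockdale \cite{OSS}, proved a universal weak type $(1,1)$
bound on stratified groups. In a geometric direction, Bakry \cite{B} bounded
the Riesz transforms on Riemannian manifolds under lower curvature bounds.
Li \cite{Li} studied $\bar\partial$ on K\"ahler manifolds, and Baudoin and
Garofalo \cite{BG} treated functions on Sasakian manifolds.

All these works concern heat semigroups which are positive, or dominated by
positive ones. On $\H^n$ the Kohn Laplacian has this property only when
$q=n/2$. Our first result is a CR analogue of Bakry's theorem. It involves no
assumption on the torsion, and to our knowledge it is new even on $\H^n$.

\begin{thm}\label{A}
Let $1<p<\infty$ and $\delta>0$. There is a constant $C$, depending only on $p$
and $\delta$, such that the following holds on every complete $M$ with
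$\Ric\ge0$.
\begin{enumerate}
\item[(i)] We have $\|S_q\|_p\le C$ whenever
\begin{equation}\label{range}
\Big|\frac1p-\frac12\Big|+\delta\le\frac{\sqrt{q(n-q)}}{n}.
\end{equation}
\item[(ii)] If \eqref{range} holds for both $q$ and $q+1$, then
$\|R_q\|_p\le C$.
\end{enumerate}
If we only assume $\Ric\ge-K$ with $K\geq0$, then {\rm(ii)} holds for
$\db(\Box_b+nK)^{-1/2}$.
\end{thm}

Condition \eqref{range} keeps the point $(1/p,q/n)$ inside the disc inscribed
in the unit square. To describe what happens elsewhere, let $p\ne2$ and put,
for $|\theta|\le1$,
$$ \sigma=\Big|1-\frac2p\Big|,\qquad
\omega(x)=\frac{\cosh2x-\sigma}{\sinh2x},\qquad
I_p(\theta)=\int_0^\infty\big(|\theta|-\omega(x)\big)_+dx. $$
The function $I_p$ is continuous and increases with $|\theta|$. The minimum of
$\omega$ is $\sqrt{1-\sigma^2}$, so $I_p(1-2\tau)>0$ exactly when
$|1/p-1/2|>\sqrt{\tau(1-\tau)}$.

\begin{thm}\label{Bthm}
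Let $p\ne2$. For each $n\ge2$ let $M_n$ be any complete strictly pseudoconvex
manifold of dimension $2n+1$, and let $0<q_n<n$ with $q_n/n\to\tau$. If
$|1/p-1/2|\ge\sqrt{\tau(1-\tau)}$, then $\|R_{q_n}\|_p$ and $\|S_{q_n}\|_p$ tend
to infinity. Both are at least $\exp(nI_p(1-2\tau)-o(n))$.
\end{thm}

Hence for every sequence of manifolds with $\Ric\ge0$, for instance Heisenberg
groups, reduced Heisenberg groups or spheres, these norms stay bounded as
$n\to\infty$ \emph{if and only if} $|1/p-1/2|<\sqrt{\tau(1-\tau)}$. On the
Heisenberg group the lower bound gives the true exponential rate.

\begin{thm}\label{Cthm}
Let $p\neq2$, $0<q_n<n$ and $q_n/n\to\tau\in[0,1]$. On the $(0,q_n)$-forms of
$\H^n$, each of the operators $R_{q_n}$, $S_{q_n}$ and $\CL\,\Box_b^{-1}$ has
$L^p$ norm
$$ \exp\big(nI_p(1-2\tau)+o(n)\big). $$
The Cauchy--Szeg\"o projection $S_0$ of $\H^n$ satisfies
$$ \gamma_p^{\,n}\le\|S_0\|_p\le C_p\,n^3\gamma_p^{\,n},\qquad
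\gamma_p=e^{I_p(1)}=2\,p^{-1/p}(p')^{-1/p'}. $$
\end{thm}

The number $\gamma_p^n$ is the norm of the projection onto the Fock space,
found by Gryc and Kemp \cite{GK}. Liu \cite{Liu} showed that
$\|S_0\|_p\ge\Gamma(\frac{n+1}p)\Gamma(\frac{n+1}{p'})/\Gamma(\frac{n+1}2)^2$
and conjectured equality. By Stirling's formula, our upper bound confirms this
value up to a factor $C_pn^3$. We do not obtain the exact norm.

We next allow complex values of $\alpha$. For fixed $n$, Folland and Stein
proved that $\CL_\alpha$ satisfies maximal estimates unless
$\pm\alpha\in\{n,n+2,\dots\}$. When uniformity in $n$ is required, these two
sequences thicken into the regions enclosed by the branches of a hyperbola
with foci $\pm n$. Let
$$ \Omega_p=\Big\{\theta\in\C:\ \big||\theta+1|-|\theta-1|\big|
<2\sqrt{1-\sigma^2}\Big\}. $$

\begin{thm}\label{Dthm}
Let $p\ne2$ and $\theta\in\C$. The inequality
\begin{equation}\label{FSest}
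\|\CL f\|_p+n\|Tf\|_p\le C\|\CL_{n\theta}f\|_p,\qquad f\in\mathcal S(\H^n),
\end{equation}
holds with $C$ independent of $n$ if and only if $\theta\in\Omega_p$. The
constant is locally bounded in $\Omega_p$.
\end{thm}

A bounded operator on $L^2(\H^n)$ which commutes with left translations,
dilations and the unitary group is a function of $B_n=-inT\CL^{-1}$. This is
the operator of \cite[Theorem 3.3]{ST}, normalised to have norm one on $L^2$.
Inverting the complement of $\Omega_p$ gives a figure of eight around $[-1,1]$,
$$ \Sigma_p=\Big\{x+iy:\ (x^2+y^2)^2\le
\frac{x^2}{1-\sigma^2}-\frac{y^2}{\sigma^2}\Big\}. $$

\begin{thm}\label{Ethm}
Let $p\ne2$ and $m\in C[-1,1]$. If $m$ extends holomorphically to a
neighbourhood of $\Sigma_p$, then $\sup_n\|m(B_n)\|_p<\infty$. Conversely, if
this supremum is finite, then the restriction of $m$ to $[-1,1]\setminus\{0\}$
extends holomorphically to the interior of $\Sigma_p$, and the extension is
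bounded by the supremum.
\end{thm}

The positive results come from a bilinear estimate proved in Section 2. Its
hypothesis is an instance of the $p$-ellipticity of Carbonaro and
Dragi\v cevi\'c \cite{CD}, which grew out of work of Cialdea and Maz'ya
\cite{CM}. The first two steps of its proof are a version, by level sets, of
the argument in \cite{CD} with the Bellman function of Nazarov and Treil
\cite{NT}. That argument controls $\nabla u$, and passing to $\db u$ pointwise
would cost a factor $\sqrt{q+1}$. We avoid this loss by applying the $L^2$
inequality for $\db$ to truncations of $u$. Locality and an $L^2$ bound are
also what drives \cite{OSS}, by a different method. Section 3 contains the
computations with Gaussians and the proof of Theorem \ref{Bthm}. Theorem
\ref{Cthm} is proved in Section 4, and the last two theorems in Section 5.

\section{Riesz transforms on CR manifolds}

Here we prove Theorem \ref{A}, and then show that the norms on any manifold are
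at least those on $\H^n$.

Let $M$ be complete and let $E$ be a Hermitian bundle over $M$ with a metric
connection. In a local orthonormal frame $Z_1,\dots,Z_n$ of $T^{1,0}M$ write
$$ \nabla'u=(\nabla_{Z_j}u)_j,\qquad \nabla''u=(\nabla_{\bar Z_j}u)_j,\qquad
\nabla u=(\nabla'u,\nabla''u). $$
Let $W\ge0$ be a smooth Hermitian endomorphism of $E$, and let $\CV$ be the
space of sections with $u,\nabla u,W^{1/2}u\in L^2$. For $u\in\CV$ we have
$\nabla u=0$ almost everywhere on $\{u=0\}$. Given $\kappa_1,\kappa_2\in\C$,
consider on $\CV$ the form
$$ \fa(u,w)=\int_M\kappa_1\langle\nabla''u,\nabla''w\rangle
+\kappa_2\langle\nabla'u,\nabla'w\rangle+\langle Wu,w\rangle. $$
For $0<\delta\le1$ we say that $\fa$ is \emph{$(p,\delta)$-elliptic} if
$|\kappa_1|,|\kappa_2|\le1/\delta$ and, for all $x,y\ge0$,
\begin{equation}\label{ell}
(\re\kappa_1)x^2+(\re\kappa_2)y^2-|1-2/p|\,|\kappa_1+\kappa_2|\,xy
\ge\delta(x^2+y^2).
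\end{equation}
This condition is the same for $p$ and $p'$.

By a \emph{solution} we mean a function $u\in C^2([0,\infty);\CV)$ which decays
exponentially together with its two derivatives, and satisfies
$(\partial_s^2u,w)=\fa(u,w)$ for all $w\in\CV$. An operator $D$, obtained by
composing $\nabla$ with a bounded bundle map, is called \emph{subordinate} if
\begin{equation}\label{sub}
\|Dw\|_2^2\le\int_M|\nabla w|^2+\langle Ww,w\rangle,\qquad w\in\CV.
\end{equation}
The norm of the bundle map will not enter our estimates.

\begin{prop}\label{bil}
Let $\fa$ and $\tilde\fa$ be $(p,\delta)$-elliptic forms on two bundles over
$M$, with solutions $u,v$ and subordinate operators $D,\tilde D$. Then
$$ \int_0^\infty\!\!\int_M(|\partial_su|+|Du|)(|\partial_sv|+|\tilde Dv|)\,s\,ds
\le C\,\|u(0)\|_p\|v(0)\|_{p'}, $$
where $C$ depends only on $p$ and $\delta$.
\end{prop}

\begin{proof}
We may assume that $p\ge2$ and that $f=u(0)$, $g=v(0)$ satisfy
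$\|f\|_p\le1$, $\|g\|_{p'}\le1$. Let $d\nu$ be the product of the volume and
$s\,ds$. Put $e(u)=|\partial_su|^2+|\nabla u|^2+\langle Wu,u\rangle$, and
define $e(v)$ in the same way.

Let $\Phi(u,v)$ be a smooth real function of $|u|^2$ and $|v|^2$ which vanishes
at the origin and has bounded Hessian $\Phi''$ in the variables $(u,v)$. Its
real gradients $\Phi_u$ and $\Phi_v$ are bounded real multiples of $u$ and $v$.
By the chain rule they lie in the domains of the two forms. Differentiate
$\int_M\Phi(u,v)$ twice in $s$ and integrate against $s\,ds$. This gives
\begin{equation}\label{green}
\int_M\Phi(f,g)=\int_0^\infty\Big(\int_M\Phi''[\partial_s(u,v)]
+\re\fa(u,\Phi_u)+\re\tilde\fa(v,\Phi_v)\Big)s\,ds,
\end{equation}
where $\Phi''[\,\cdot\,]$ is the Hessian quadratic form.

\emph{Step 1.} We claim that
\begin{equation}\label{step1}
\int_{u\ne0}|u|^{p-2}e(u)\,d\nu+\int_{v\ne0}|v|^{p'-2}e(v)\,d\nu\le C.
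\end{equation}
For $0<\eps<1$ take
$$ \Phi=\int_0^{|u|}\phi(\rho)\rho\,d\rho,\qquad
\phi(\rho)=\Big(\frac{\rho^2+\eps}{1+\eps\rho^2}\Big)^{(p-2)/2}. $$
Then $\Phi_u=\phi(|u|)u$, and $r=2+\rho\phi'(\rho)/\phi(\rho)$ lies between $2$
and $p$. Where $u\neq0$ put $\xi_j=\langle\nabla_{\bar Z_j}u,u/|u|\rangle$ and
$\eta_j=\langle\nabla_{Z_j}u,u/|u|\rangle$, so that
$\bar Z_j|u|=\frac12(\xi_j+\bar\eta_j)$. The integrand of $\re\fa(u,\Phi_u)$ is
$\phi(|u|)$ times
\begin{multline*}
\re\kappa_1\,(|\nabla''u|^2-|\xi|^2)+\re\kappa_2\,(|\nabla'u|^2-|\eta|^2)
+\langle Wu,u\rangle\\
+\frac r2\re\Big(\kappa_1|\xi|^2+\kappa_2|\eta|^2
+\Big(1-\frac2r\Big)(\kappa_1+\kappa_2)\sum_j\xi_j\eta_j\Big).
\end{multline*}
By \eqref{ell} this is at least $\frac\delta2|\nabla u|^2+\langle Wu,u\rangle$.
The Hessian term is at least $\min(1,r-1)\phi(|u|)|\partial_su|^2$. Hence
$\int\phi(|u|)e(u)\,d\nu\le C\int_M\Phi(f)$. Since $\Phi(f)\le|f|^2+|f|^p$, we
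may let $\eps\to0$, using Fatou's lemma on the left. The same proof, with $p'$
in place of $p$, applies to $v$.

\emph{Step 2.} Let $\Theta=|u|^p+|v|^{p'}$. We claim that
\begin{equation}\label{step2}
\int_{\Theta>0}\big(\Theta^{1-2/p}e(u)+\Theta^{1-2/p'}e(v)\big)d\nu\le C.
\end{equation}
As $p'\le2$, the second term is controlled by \eqref{step1}. So is the first
term on the set where $2|u|^p\ge|v|^{p'}$.

For the remaining set, fix smooth functions $\psi,\beta$ with values in
$[0,1]$. We take $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$, and we take
$\beta=1$ on $[1,2]$ and $\beta=0$ outside $[\frac12,4]$. Let
$\Phi=|u|^2\psi(|u|)\beta(|v|)^2$. The integrand on the right of \eqref{green}
vanishes unless $|u|\le2$ and $\frac12\le|v|\le4$. It is always at least
$-C(e(u)+e(v))$. Where $|u|<1$ we have $\Phi_u=2\beta^2u$, with
$\beta=\beta(|v|)$, and the mixed second derivatives of $\Phi$ are $O(\beta)$.
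There the integrand is at least
$$ 2\delta\beta^2e(u)-C\beta\sqrt{e(u)e(v)}-Ce(v)\ge\delta\beta^2e(u)-C'e(v). $$
Apply this to the solutions $u_j=2^{-j/p}u$ and $v_j=2^{-j/p'}v$,
$j\in\mathbb Z$. We obtain
\begin{multline*}
\int_{|u_j|<1\le|v_j|\le2}e(u_j)\,d\nu\le
C\,\big|\{\tfrac12\le|v_j(0)|\le4\}\big|\\
+C\int_{1\le|u_j|\le2}e(u_j)\,d\nu+C\int_{\frac12\le|v_j|\le4}e(v_j)\,d\nu.
\end{multline*}
Multiply by $2^j$ and sum. The right side is bounded, by \eqref{step1} and
$\|g\|_{p'}\le1$. If $2|u|^p<|v|^{p'}$ and $2^j\le|v|^{p'}<2^{j+1}$, then
$|u_j|<1\le|v_j|\le2$, and $2^je(u_j)$ is comparable to $\Theta^{1-2/p}e(u)$.
This proves \eqref{step2}.

\emph{Step 3.} For fixed $s$ consider the truncation
$$ w_j=\beta(2^{-j}\Theta)\,u_j=\beta(|u_j|^p+|v_j|^{p'})\,u_j\in\CV. $$
It vanishes unless $2^{j-1}\le\Theta\le2^{j+2}$, and
$$ |\nabla w_j|^2+\langle Ww_j,w_j\rangle\le C(e(u_j)+e(v_j)). $$
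Where $2^j\le\Theta\le2^{j+1}$ we have $\nabla w_j=\nabla u_j$, and so
$Dw_j=Du_j$. Thus \eqref{sub}, applied to $w_j$ and integrated in $s$, gives
$$ \int_{2^j\le\Theta\le2^{j+1}}|Du_j|^2d\nu\le
C\int_{2^{j-1}\le\Theta\le2^{j+2}}(e(u_j)+e(v_j))\,d\nu. $$
The same holds for $\tilde Dv_j$. Multiplying by $2^j$ and summing, we see that
\eqref{step2} remains true with $|Du|^2$ and $|\tilde Dv|^2$ in place of $e(u)$
and $e(v)$. The two powers of $\Theta$ have product one, and all first
derivatives vanish almost everywhere on $\{\Theta=0\}$. The Cauchy--Schwarz
inequality completes the proof.
\end{proof}

We apply this to $(0,q)$-forms with the Tanaka--Webster connection. Let $\Ric$
act on $(0,1)$-forms through the Levi metric, and on $(0,q)$-forms as a
derivation. Tanaka's Weitzenb\"ock formula \cite{Ta} states that, for smooth
compactly supported $u$,
\begin{equation}\label{tanaka}
\|\db u\|_2^2+\|\db^*u\|_2^2=\frac{n-q}n\|\nabla''u\|_2^2
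+\frac qn\|\nabla'u\|_2^2+\frac{n-q}n(\Ric u,u).
\end{equation}
It results from eliminating the derivative along the Reeb field $T$ between
the identities $\Box_b=\nabla''^*\nabla''-iq\nabla_T+\Ric$ and
$\nabla'^*\nabla'=\nabla''^*\nabla''-in\nabla_T+\Ric$. The pseudohermitian
torsion appears in neither.

\begin{proof}[Proof of Theorem \ref{A}]
Suppose $\Ric\ge-K$. For $\eps>0$ put $A=\Box_b+nK+\eps$ and
$$ \kappa_1=\frac{n-q}n,\qquad\kappa_2=\frac qn,\qquad
W=\frac{n-q}n\Ric+nK+\eps\ge\eps. $$
Note that \eqref{range} forces $0<q<n$. By completeness there are compactly
supported cutoffs which increase to $1$ and whose horizontal gradients tend to
zero uniformly. Together with Friedrichs' lemma, they show that $C_c^\infty$ is
dense both in $\CV$ and in $\operatorname{Dom}\db\cap\operatorname{Dom}\db^*$.
By \eqref{tanaka} these spaces coincide, $\fa$ is the form of $A$, and $\db$ is
subordinate. The quadratic form in \eqref{ell} has trace $1$, and its
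determinant is at least $\delta^2$ by \eqref{range}. So $\fa$ is
$(p,\delta^2)$-elliptic.

For $f,g\in C_c^\infty$ the functions $u=e^{-s\sqrt A}f$ and $v=e^{-s\sqrt A}g$
are solutions. Recall that $\db$ commutes with functions of $A$. If $f$ and $g$
have degree $q$, the spectral theorem gives
$$ (\db^*\db A^{-1}f,g)=4\int_0^\infty(\db u,\db v)\,s\,ds. $$
If $f$ has degree $q$ and $g$ has degree $q+1$, it gives
$$ (\db A^{-1/2}f,g)=-4\int_0^\infty(\db u,\partial_sv)\,s\,ds. $$
By Proposition \ref{bil} both are bounded by $C\|f\|_p\|g\|_{p'}$. Now let
$\eps\to0$. When $K=0$ the two operators converge strongly in $L^2$ to $I-S_q$
and $R_q$. When $K>0$ the second converges to $\db(\Box_b+nK)^{-1/2}$.
\end{proof}

On $(0,q)$-forms we have $\db^*=R_{q-1}^*\Box_b^{1/2}$ and
$\Box_b^{1/2}=R_q^*\db+R_{q-1}\db^*$. So if $\Ric\ge0$ and \eqref{range} holds
for $q-1$, $q$ and $q+1$, then $\|\db u\|_p+\|\db^*u\|_p$ is comparable to
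$\|\Box_b^{1/2}u\|_p$, with constants depending only on $p$ and $\delta$.

The next result is a transplantation in the manner of Kenig, Stanton and Tomas
\cite{KST}.

\begin{prop}\label{transp}
For $0<q<n$, the $L^p$ norms of $R_q$ and $S_q$ on a complete $M$ are at least
as large as on $\H^n$.
\end{prop}

\begin{proof}
We use the normal coordinates of \cite[\S14]{FS} around a point of $M$. They
identify a neighbourhood of the point with a neighbourhood of $0\in\H^n$. After
the dilation $(z,t)\mapsto(z/\eps,t/\eps^2)$, an orthonormal frame multiplied
by $\eps$ converges locally uniformly to the Heisenberg frame.

For a form $f$ on $\H^n$, let $J_\eps f$ be the form on $M$ with coefficients
$c\,\eps^{-n-1}f_J(z/\eps,t/\eps^2)$ in a small chart, extended by zero. The
maps $J_\eps$ are uniformly bounded on $L^2$, and we choose $c$ so that
$\|J_\eps f\|_2\to\|f\|_2$. Let $P_M$ and $P$ be the self-adjoint operators
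$\db+\db^*$ on $M$ and on $\H^n$. Then
$\|\eps P_MJ_\eps f-J_\eps Pf\|_2\to0$ for $f\in C_c^\infty$. As $C_c^\infty$
is a core for $P$, it follows that
\begin{equation}\label{conv}
\|\phi(\eps P_M)J_\eps f-J_\eps\phi(P)f\|_2\to0
\end{equation}
for all $f\in L^2$ when $\phi(x)=(x\pm i)^{-1}$. By the Stone--Weierstrass
theorem this extends to all $\phi\in C_0(\R)$.

If $\phi(0)=0$, apply \eqref{conv} to $\phi$ and to $\phi\sgn$. We find that
\eqref{conv} holds for the function $\sgn$ on the range of $\phi(P)$. By
density it holds on $(\ker P)^\perp$. This space contains all $(0,q)$-forms,
because $\CL_{n-2q}$ is injective. The component of degree $q+1$ gives
$\|R_qJ_\eps f-J_\eps R_qf\|_2\to0$. Hence
$(UJ_\eps f,J_\eps g)\to(Uf,g)$ for $U=R_q$ and for $U=S_q$. Finally,
$\|J_\eps f\|_p\|J_\eps g\|_{p'}\to\|f\|_p\|g\|_{p'}$ for
$f,g\in C_c^\infty$.
\end{proof}

\section{Riesz transforms for special Hermite expansions}

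We now prove Theorem \ref{Bthm} and compute the $L^p$ norm of the special
Hermite semigroup. The standard facts used below can be found in \cite{Th}.

Define $L_\lambda$ by $\CL(e^{i\lambda t}f)=e^{i\lambda t}L_\lambda f$. Its
eigenvalues are $(2k+n)|\lambda|$, $k\ge0$, and $\CL_\alpha$ corresponds to
$L_\lambda-\alpha\lambda$. We write
$$ L=L_1=-\Delta+\tfrac14|z|^2
-\sum_j(z_j\partial_{z_j}-\bar z_j\partial_{\bar z_j}). $$
Let $U$ be a bounded operator on $L^2(\H^n)$, acting on functions or forms,
which commutes with central translations and dilations. It acts on
$e^{i\lambda t}f$ by an operator $U(\lambda)$ which is strongly continuous in
$\lambda\ne0$. De Leeuw's transference, in the operator valued form used in
\cite{ST}, gives
\begin{equation}\label{deleeuw}
\|U(\pm1)\|_p\le\|U\|_p.
\end{equation}
To see this, pair $U(e^{\pm it}\phi(\eps t)f)$ with
$\eps e^{\pm it}\phi(\eps t)^{p-1}g$, where $\phi$ is a Gaussian, and let
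$\eps\to0$.

Our test functions are $f_a(z)=e^{-a|z|^2/4}$ with $\re a>0$. They satisfy
\begin{equation}\label{Lfa}
L_{\pm1}f_a=\big(na+\tfrac14(1-a^2)|z|^2\big)f_a.
\end{equation}
Under the probability measure proportional to $|f_a|^p$, the variables
$|z_j|^2/4$ are independent and exponential, with mean $1/(p\re a)$. The factor
in \eqref{Lfa} therefore has mean $nw(a)$, where
\begin{equation}\label{w}
w(a)=a+\frac{1-a^2}{p\re a}.
\end{equation}
For $x>0$ let $a(x)=\tanh x$ if $p>2$, and $a(x)=\coth x$ if $p<2$. In both
cases $a'=1-a^2$ and $w(a(x))=\omega(x)$.

\begin{proof}[Proof of Theorem \ref{Bthm}]
Write $q=q_n$, $\theta_n=1-2q/n$ and $\theta=1-2\tau$. By hypothesis the
interval $\{\omega\le|\theta|\}$ is not empty. By Proposition \ref{transp} and
\eqref{deleeuw} we may work on $\C^n$, at the frequency
$\lambda=\sgn\theta$. For large $n$, the operator $\Box_b$ then becomes
$L_\lambda-n|\theta_n|\ge2$. Put
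$$ u_x=\exp\Big(n\int_1^x(|\theta_n|-a(y))\,dy\Big)f_{a(x)}. $$
By \eqref{Lfa} and \eqref{w},
\begin{equation}\label{flow}
e^{-s\Box_b}u_x=u_{x+s},\qquad
\frac d{dx}\log\|u_x\|_p=n\big(|\theta_n|-\omega(x)\big).
\end{equation}

Fix $x_0\le x_1$ in $\{\omega\le|\theta|\}$. Let
$f=u_{x_0}\,d\bar z_1\wedge\dots\wedge d\bar z_q$, and write
$z=(z',z'')\in\C^q\times\C^{n-q}$. At our frequency,
$$ \bar Z_jf_a=\tfrac12(\lambda-a)z_jf_a,\qquad
Z_k\bar Z_jf_a=-\tfrac14(1-a^2)z_j\bar z_kf_a\quad(j\ne k). $$
Neither $\lambda-a(x)$ nor $1-a(x)^2$ vanishes, so each has constant sign.
Express $\Box_b^{-1/2}$ and $\Box_b^{-1}$ through the semigroup. In
$\db^*\db\Box_b^{-1}f$ keep only the components with $k\le q<j$. We get
\begin{align*}
|R_qf|&=\frac{|z''|}{2}\int_{x_0}^\infty
\frac{|\lambda-a(x)|}{\sqrt{\pi(x-x_0)}}\,u_x\,dx,\\
|(I-S_q)f|&\ge\frac{|z'||z''|}4\int_{x_0}^\infty|1-a(x)^2|\,u_x\,dx,\\
|\CL\,\Box_b^{-1}f|&\ge n|\theta_n|\int_{x_0}^\infty u_x\,dx.
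\end{align*}

Let $G_n$ be the set on which
$$ \Big|\frac{|z|^2}4-\frac n{pa(x_1)}\Big|\le n^{2/3},\qquad
|z'|^2\ge cq,\qquad|z''|^2\ge c(n-q). $$
If $c=c(p,x_1)$ is small and $n$ is large, $G_n$ carries at least half of the
integral of $u_{x_1}^p$. Fix $N\ge1$. Uniformly for $z\in G_n$ and
$x_1\le x\le x_1+N/n$, formula \eqref{Lfa} gives
$$ \partial_x\log u_x(z)=n\big(|\theta|-\omega(x_1)\big)+o(n)\ge-o(n). $$
So $u_x\ge\frac12u_{x_1}$ there when $n$ is large. Keep only these $x$ and $z$
in the three estimates, and put $E_n=\|u_{x_1}\|_p/\|u_{x_0}\|_p$. For large
$n$, and with $c>0$ independent of $n$ and $N$, we obtain
\begin{gather*}
\|R_q\|_p\ge\frac{cN\sqrt{n-q}}{n\sqrt{x_1-x_0+N/n}}\,E_n,\qquad
\|I-S_q\|_p\ge\frac{cN\sqrt{q(n-q)}}n\,E_n,\\
\|\CL\,\Box_b^{-1}\|_p\ge cNE_n.
\end{gather*}
By \eqref{flow}, $\frac1n\log E_n\to\int_{x_0}^{x_1}(|\theta|-\omega)$. Letting
$[x_0,x_1]$ exhaust $\{\omega\le|\theta|\}$ proves the exponential lower bound
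for all three operators.

It remains to treat the borderline case $|\theta|=\min\omega$. Then
$0<\tau<1$, $x_0=x_1$ and $E_n=1$. The three norms eventually exceed
$c\sqrt N$, and $N$ is arbitrary.
\end{proof}

The next proposition shows that these Gaussians are extremal. This is in line
with Lieb's theorem on Gaussian kernels \cite{Lb}. We give a direct proof by
the interpolation which Janson \cite{J} used for complex hypercontractivity.

\begin{prop}\label{exact}
Let $n=1$, $p>2$ and $s>0$. Choose $x>0$ with $\tanh x\tanh(x+s)=1/(p-1)$. Then
$$ \|e^{-sL}\|_p=\exp\Big(-\int_x^{x+s}\omega(y)\,dy\Big). $$
Consequently $\|e^{-s(L_\lambda-\theta\lambda)}\|_p\le e^{I_p(\theta)}$ for all
$\lambda\ne0$ and $|\theta|\le1$.
\end{prop}

\begin{proof}
The function $u=\exp(c-\frac a4|z|^2+\xi z+\eta\bar z)$ solves
$\partial_su=-Lu$ when
$$ a'=1-a^2,\qquad\xi'=(1-a)\xi,\qquad\eta'=-(1+a)\eta,\qquad c'=4\xi\eta-a. $$
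Thus $\xi$ is proportional to $1+a$, $\eta$ is proportional to $1-a$, and
$\xi\eta$ is proportional to $a'$.

From now on let $a=\tanh x$ and $b=\tanh(x+s)$, and put
$$ \zeta_\pm=\sqrt{\frac ab}\;\frac{1\pm b}{1\pm a}. $$
We have $1+ab=pab$ and $1-ab=\sigma(1+ab)$. A computation gives
$$ 1-\zeta_\pm^2=\frac{(b-a)(1-ab)}{b(1\pm a)^2}>0,\qquad
1-\zeta_+\zeta_-=\frac{(b-a)(1+ab)}{b(1-a^2)}=\frac{pa(b-a)}{1-a^2}. $$
In particular
\begin{equation}\label{disc}
(1-\zeta_+^2)(1-\zeta_-^2)=\sigma^2(1-\zeta_+\zeta_-)^2.
\end{equation}
Let $\mu$ be the measure $\pi^{-1}e^{-|z|^2}dz$. The map
$V_ag(z)=g(\sqrt{pa}\,z/2)f_a(z)/\|f_a\|_p$ is an isometry of $L^p(\mu)$ onto
$L^p(\C)$. Let $E_{\xi,\eta}(z)=\exp(\xi z+\eta\bar z-\xi\eta)$. The
differential equations and the formula for $1-\zeta_+\zeta_-$ show that
$$ e^{-sL}V_aE_{\xi,\eta}=\exp\Big(-\int_x^{x+s}\omega\Big)
V_bE_{\zeta_+\xi,\zeta_-\eta}. $$
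The $E_{\xi,\eta}$ span a dense subspace of $L^p(\mu)$, and $E_{0,0}=1$. So it
suffices to show that the linear map
$\Gamma:E_{\xi,\eta}\mapsto E_{\zeta_+\xi,\zeta_-\eta}$ is a contraction.

For a finite sum $g=\sum c_kE_{\xi_k,\eta_k}$ and $0\le r\le1$ put
$$ G(r,z,y)=\sum_kc_k\,e^{\xi_k(z+\zeta_+y)+\eta_k(\bar z+\zeta_-\bar y)
-\xi_k\eta_k(r+(1-r)\zeta_+\zeta_-)}, $$
$$ F(r)=\iint|G(r,\sqrt r\,z,\sqrt{1-r}\,y)|^p\,d\mu(z)\,d\mu(y). $$
Then $F(0)=\|\Gamma g\|_p^p$ and $F(1)=\|g\|_p^p$. The operator
$\partial_r+\partial_z\partial_{\bar z}-\partial_y\partial_{\bar y}$
annihilates $G$, and $F'(r)$ is the mean of this operator applied to $|G|^p$.
Since $G_y=\zeta_+G_z$ and $G_{\bar y}=\zeta_-G_{\bar z}$, the chain rule shows
that $F'(r)$ is the mean of $\frac{p^2}4|G|^{p-2}$ times
$$ (1-\zeta_+^2)|G_z|^2+(1-\zeta_-^2)|G_{\bar z}|^2
+2\sigma(1-\zeta_+\zeta_-)\re\big(G_zG_{\bar z}\bar G^2/|G|^2\big). $$
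This is nonnegative by \eqref{disc}, so $F(0)\le F(1)$.

For the last assertion, note that $L_\lambda$ is conjugate to $|\lambda|L$ by a
dilation, combined with $z\mapsto\bar z$ if $\lambda<0$.
\end{proof}

The substitution $a=\tanh x$ also gives
$$ I_p(1)=\int_{1/(p-1)}^1\Big(\frac1{1+a}-\frac1{pa}\Big)da=\log\gamma_p
\qquad(p>2), $$
and both ends are unchanged when $p$ is replaced by $p'$.

\section{Riesz transforms on the Heisenberg group}

To prove Theorem \ref{Cthm} we must reverse \eqref{deleeuw} without losing an
exponential factor. This takes two lemmas. We write $\Lambda=-iT$. The
\emph{spectrum} of a function is the support of its Fourier transform in $t$.
We use the convolution $f*k(x)=\int f(xy^{-1})k(y)\,dy$.

\begin{lem}\label{narrow}
Let $k\in L^1(\H^1)$ with $m=\int|k|(|z|+|t|)<\infty$, and define $K(\lambda)$
by $(e^{i\lambda t}g)*k=e^{i\lambda t}K(\lambda)g$. If $f\in L^p(\H^1)$ has
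spectrum in $[\lambda-\eps,\lambda+\eps]$, where $0<\eps\le1$, then
$$ \|f*k\|_p\le\big(\|K(\lambda)\|_p+C_p\,m\sqrt\eps\big)\|f\|_p. $$
\end{lem}

\begin{proof}
Let $R=\eps^{-1/2}$, and suppose first that $f$ vanishes for $|z|>R$. We have
$$ f*k(z,t)=\int f(z-w,t-h)\,k(w,s)\,dw\,ds,\qquad
h=s+\tfrac12\im\big((z-w)\bar w\big), $$
and $|h|\le|s|+R|w|$ on the support. Bernstein's inequality gives
$$ \|f(z,\cdot-h)-e^{-i\lambda h}f(z,\cdot)\|_{L^p(\R)}
\le\eps|h|\,\|f(z,\cdot)\|_{L^p(\R)}. $$
So $f*k$ differs from $K(\lambda)f(\cdot,t)$ by at most $\eps Rm\|f\|_p$ in
$L^p$, which proves the lemma for such $f$. Left translations preserve the
spectrum, so the lemma holds when $f$ is supported over any disc of radius $R$.

In general, take a smooth $\phi$ supported in the unit disc with
$\|\phi\|_p=1$, and let $\phi_c(z)=R^{-2/p}\phi((z-c)/R)$ for $c\in\C$. The map
$f\mapsto\phi_cf$ is an isometry into $L^p(dc\,dz\,dt)$. Since
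$\|\phi_c(z)-\phi_c(z-w)\|_{L^p(dc)}\le C|w|/R$, the difference
$\phi_c(f*k)-(\phi_cf)*k$ has norm at most $CmR^{-1}\|f\|_p$ in that space.
Now apply the first case to each $\phi_cf$.
\end{proof}

The second lemma sums over dyadic scales. Euclidean results of this type are
due to Carbery \cite{Ca} and Seeger \cite{Se}; we need a constant which does
not depend on the dimension. Let $|y|$ denote the Carnot--Carath\'eodory norm,
so that $|(z,t)|\le C(|z|+|t|^{1/2})$ with an absolute constant. Fix a smooth
$\tilde\chi$ with values in $[0,1]$, equal to $1$ for
$\frac12\le|\lambda|\le2$ and supported in $\frac14<|\lambda|<4$.

\begin{lem}\label{sum}
Let $p>2$, $A\ge1$ and $N\ge2$. Let $K\in L^1(\H^n)$ have spectrum in
$\frac12\le|\lambda|\le2$. Suppose that $f\mapsto f*K$ has norm at most $A$ on
$L^2$ and on $L^p$, and that
$$ \int_{\H^n}\big(|K(y)|(1+|y|)^p+|\nabla K(y)|\big)\,dy\le N. $$
Put $K_j(z,t)=2^{-j(n+1)}K(2^{-j/2}z,2^{-j}t)$. Then every finite sum satisfies
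$$ \Big\|\sum_jf*K_j\Big\|_p\le C_p\,A\log N\,\|f\|_p. $$
\end{lem}

\begin{proof}
We restrict $j$ to one residue class modulo an integer $l\le C_p\log N$, chosen
below, and prove the bound $C_pA\|f\|_p$. Let $f_j=\tilde\chi(2^j\Lambda)f$ and
$g_j=f_j*K_j$. Put
$$ G=\Big(\sum_j|g_j|^2\Big)^{1/2},\qquad
G_j=\Big(\sum_{k>j}|g_k|^2\Big)^{1/2}. $$
By Littlewood--Paley theory in the single variable $t$, it suffices to show
that $\|G\|_p\le CA$ when $\|(\sum|f_j|^2)^{1/2}\|_p=1$. In that case
$\sum\|f_j\|_p^p\le1$. With $r=p/2-1$, telescoping gives
\begin{equation}\label{tele}
\|G\|_p^p=\sum_j\int\big((G_j^2+|g_j|^2)^{p/2}-G_j^p\big)
\le CA^p+C\sum_j\|G_j^rg_j\|_2^2.
\end{equation}

We commute the weight $G_j^r$ with the convolution by $K_j$. For $a,b\ge0$ we
have
$$ |a^r-b^r|\le N^{-1}b^r+CN^r|a-b|^r, $$
as one sees by separating the case $|a-b|\le cb/N$. Take $a=G_j(x)$ and
$b=G_j(xy^{-1})$, and use H\"older's inequality. This gives
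\begin{multline*}
\|G_j^rg_j\|_2\le(A+1)\|G_j^rf_j\|_2\\
+CN^r\|f_j\|_p\int\|G_j-G_j(\cdot\,y^{-1})\|_p^r\,|K_j(y)|\,dy.
\end{multline*}
Next,
$$ \|g_k-g_k(\cdot\,y^{-1})\|_p\le C|y|\,\|\nabla g_k\|_p
\le CN2^{-k/2}|y|\,\|f_k\|_p. $$
So the last term is at most $CN^{2r+1}\|f_j\|_p\,d_j^r$, where
$d_j=\sum_{k>j}2^{(j-k)/2}\|f_k\|_p$. In this sum $k-j\ge l$, and hence
$\|d\|_{\ell^p}\le C2^{-l/2}$. The squares of these terms therefore add up to
at most $CN^{4r+2}2^{-lr}$. We choose $l$ so that this is at most $1$. Finally
$\sum_j\|G_j^rf_j\|_2^2\le\|G\|_p^{p-2}$. Thus \eqref{tele} yields
$\|G\|_p^p\le CA^p+CA^2\|G\|_p^{p-2}$, and so $\|G\|_p\le CA$.
\end{proof}

\begin{prop}\label{upper}
Let $p\ne2$, and let $\alpha$ be real with $|\alpha|\le n-1$. On $\H^n$,
$$ \|\CL\CL_\alpha^{-1}\|_p\le C_p\,n^5e^{nI_p(\alpha/n)},\qquad
\|S_0\|_p\le C_p\,n^3e^{nI_p(1)}. $$
\end{prop}

\begin{proof}
The operators are self-adjoint, so we may take $p>2$. Let $\theta=\alpha/n$,
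and allow $|\theta|\le1$ for the moment. When $n=1$, Mehler's formula says that
$e^{-s(L_\lambda-\theta\lambda)}$ is twisted convolution with
$$ h_s(\lambda,z)=\frac{\lambda e^{\theta s\lambda}}{4\pi\sinh s\lambda}
\exp\Big(-\frac\lambda4\coth(s\lambda)|z|^2\Big). $$
Put $\rho=\min(1,\sqrt s)$. For $\frac14\le|\lambda|\le4$ and $l=0,1$ we have,
uniformly in $s$ and $\theta$,
\begin{equation}\label{mehler}
|\partial_\lambda^k\nabla_z^lh_s(\lambda,z)|\le
C_k\,\rho^{-2-l}e^{-c|z|^2/\rho^2}.
\end{equation}
Hence the kernel of $e^{-s\CL_\theta}\tilde\chi(\Lambda)$ on $\H^1$ satisfies
the hypothesis of Lemma \ref{narrow} with $m\le C$.

On $\H^n$ the operator $e^{-s\CL_\alpha}$ is the product of $n$ commuting
copies of $e^{-s\CL_\theta}$, the $j$th acting in the variables $(z_j,t)$. None
of them enlarges the spectrum. Consider functions whose spectrum lies in an
interval of length $n^{-2}$ inside $\frac12\le|\lambda|\le2$. By Lemma
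\ref{narrow} and Proposition \ref{exact}, on such functions the product has
norm at most $(e^{I_p(\theta)}+C/n)^n\le e^Ce^{nI_p(\theta)}$. A partition of
unity with $O(n^2)$ terms now gives
\begin{equation}\label{single}
\|e^{-s\CL_\alpha}\psi(\Lambda)\|_p\le C_{p,\psi}\,n^2e^{nI_p(\theta)},
\qquad s>0,
\end{equation}
for every smooth $\psi$ supported in $\frac12<|\lambda|<2$.

Choose such a real function $\chi$ with $\sum_j\chi(2^j\lambda)=1$. Let
$|\alpha|\le n-1$ and
$$ U_0=\Lambda\chi(\Lambda)\CL_\alpha^{-1}
=\int_0^\infty\Lambda\chi(\Lambda)e^{-s\CL_\alpha}ds. $$
The kernel $k_s$ of the integrand is the inverse Fourier transform in $\lambda$
of $\lambda\chi(\lambda)\prod_jh_s(\lambda,z_j)$. Write
$e^{\alpha s\lambda}=e^{-s|\lambda|}e^{(\alpha+\sgn\lambda)s\lambda}$ and note
that $|\alpha\pm1|\le n$. Then \eqref{mehler} gives, for every $k$,
\begin{equation}\label{crude}
|k_s|+\rho|\nabla k_s|\le
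C_k^n\,e^{-s/4}\rho^{-2n}e^{-c'|z|^2/\rho^2}(1+|t|)^{-k}.
\end{equation}
We use \eqref{single} for $s\le Cn$ and \eqref{crude} for $s>Cn$. This gives
$\|U_0\|_2\le\|U_0\|_p\le Cn^3e^{nI_p(\theta)}$. By \eqref{crude},Lemma \ref{sum} applies to the kernel of $U_0$ with $N=C_p^n$. The dilates of
$U_0$ add up to $\Lambda\CL_\alpha^{-1}$, strongly in $L^2$. So this operator
has norm at most $Cn^4e^{nI_p(\theta)}$. The first bound follows, since
$\CL\CL_\alpha^{-1}=I+\alpha\Lambda\CL_\alpha^{-1}$.

For the second bound, $S_0\chi(\Lambda)$ is the limit of
$e^{-s\CL_n}\chi(\Lambda)$ as $s\to\infty$. It therefore obeys \eqref{single}
with $\theta=1$. Its kernel obeys \eqref{crude} with $\rho=1$ and without the
factor $e^{-s/4}$. Now apply Lemma \ref{sum} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Cthm}]
A scalar operator on $L^p$ extends to Hilbert space valued functions with the
same norm. By the theorem of \cite{CMZ} quoted in the introduction,
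$V=\db\CL^{-1/2}$ therefore has norm at most $C_pn$ on $L^p$ and on $L^{p'}$.
On $(0,q)$-forms $\db^*\db$ commutes with $\Box_b$ and $T$, hence with $\CL$.
With $\alpha=n-2q$ we get
$$ I-S_q=V^*V\,\CL\CL_\alpha^{-1},\qquad
R_q=\frac V\pi\int_0^1\CL\CL_{r\alpha}^{-1}\,\frac{dr}{\sqrt{r(1-r)}}. $$
The second formula uses the identity
$$ (1-x)^{-1/2}=\frac1\pi\int_0^1\frac{dr}{(1-rx)\sqrt{r(1-r)}},\qquad|x|<1. $$
All the upper bounds now follow from Proposition \ref{upper}.

If $I_p(1-2\tau)>0$, the three lower bounds were obtained in the proof of
Theorem \ref{Bthm}. If $I_p(1-2\tau)=0$, they follow from the upper bounds and
the fact that $\|S_q\|_p$, $\|\CL\,\Box_b^{-1}\|_p$ and
$\|R_q\|_p\|R_q\|_{p'}$ are all at least $1$. Lastly,
$S_0(1)f_a=(2/(1+a))^nf_1$. The choice $a=1/(p-1)$ in \eqref{deleeuw} gives
$\|S_0\|_p\ge\gamma_p^n$.
\end{proof}

\section{Folland--Stein operators and Fourier multipliers}

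In this last section we prove Theorems \ref{Dthm} and \ref{Ethm}. Let $\CD$ be
the span of the functions
$$ \int\phi(\lambda)e^{i\lambda t}Q(z,\bar z)e^{-|\lambda||z|^2/4}\,d\lambda, $$
where $Q$ is a polynomial and $\phi\in C_c^\infty(\R\setminus\{0\})$. These are
Schwartz functions which involve only finitely many special Hermite functions.
The space $\CD$ is dense in $L^2\cap L^p$.

The complement of $\Omega_p$ is $H\cup(-H)$, where $H$ is the convex set
$$ H=\Big\{\theta:\ \re\theta\ge
\sqrt{1-\sigma^2}\,\sqrt{1+(\im\theta)^2/\sigma^2}\Big\}. $$
The function $w$ of \eqref{w} maps the half plane $\re a>0$ onto $H$. Indeed,
$4/(pp')=1-\sigma^2$, and
$$ w(\xi+i\eta)=\frac\xi{p'}+\frac{1+\eta^2}{p\,\xi}
+i\Big(1-\frac2p\Big)\eta. $$

\begin{proof}[Proof of Theorem \ref{Dthm}]
Let $\theta\in\Omega_p$. Then $\theta\neq\pm1$, and $(1+\theta)/(1-\theta)$ is
not a negative real number. So there is a unimodular $c$ such that
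$\kappa_1=c(1+\theta)/2$ and $\kappa_2=c(1-\theta)/2$ have positive real parts
and a positive product. We have $|\kappa_1+\kappa_2|=1$ and
$$ 4\re\kappa_1\re\kappa_2=|\kappa_1+\kappa_2|^2-(|\kappa_1|-|\kappa_2|)^2
>\sigma^2. $$
Since $\CL_n=\nabla''^*\nabla''$ and $\CL_{-n}=\nabla'^*\nabla'$, the operator
$$ A=c\,\CL_{n\theta}=\kappa_1\CL_n+\kappa_2\CL_{-n} $$
and its adjoint come from $(p,\delta)$-elliptic forms with $W=0$. Here $\delta$
is independent of $n$ and can be chosen locally uniformly in $\theta$.

For $f,g\in\CD$, the functions $u=e^{-s\sqrt A}f$ and $v=e^{-s\sqrt{A^*}}g$ are
solutions, because only a compact part of the spectrum of $A$, lying in the
open right half plane, is involved. By Proposition \ref{bil} with $D=\nabla$,
\begin{align*}
|(\CL_{\pm n}A^{-1}f,g)|&=4\Big|\int_0^\infty(\CL_{\pm n}u,v)\,s\,ds\Big|\\
&\le4\int_0^\infty\!\!\int_{\H^n}|\nabla u||\nabla v|\,s\,ds
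\le C\|f\|_p\|g\|_{p'}.
\end{align*}
The sum and difference of $\CL_n$ and $\CL_{-n}$ are $2\CL$ and $2inT$. This
proves \eqref{FSest}.

Conversely, let $\theta=w(a)\in H$. By \eqref{Lfa},
$$ (L-n\theta)f_a=(1-a^2)\sum_j\Big(\frac{|z_j|^2}4-\frac1{p\re a}\Big)f_a. $$
Under the measure proportional to $|f_a|^p$, the terms of the sum are
independent, identically distributed and of mean zero. So the left side has
norm $O(\sqrt n)\|f_a\|_p$. Test \eqref{FSest} on $e^{it}\phi(\eps t)f_a(z)$,
where $\phi$ is a Gaussian, and let $\eps\to0$. We find that $C\ge c\sqrt n$.
For $\theta\in-H$ use $e^{-it}$ instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Ethm}]
If $\zeta\notin\Sigma_p$, then $1/\zeta\in\Omega_p$ and
$$ (\zeta-B_n)^{-1}=\zeta^{-1}\CL\CL_{n/\zeta}^{-1}. $$
The first assertion follows from Theorem \ref{Dthm} and Cauchy's formula on a
fixed contour around $\Sigma_p$.

For the converse, suppose that $\|m(B_n)\|_p\le C$ for all $n$. By
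\eqref{deleeuw}, $\|m(nL^{-1})\|_p\le C$. The Laguerre functions
$\varphi_k(z)=L_k^{n-1}(|z|^2/2)e^{-|z|^2/4}$ satisfy
$L\varphi_k=(2k+n)\varphi_k$ and
$\|\varphi_k\|_2^2=(2\pi)^n\binom{k+n-1}k$. Their generating function gives
$$ f_a=\Big(\frac2{a+1}\Big)^n\sum_{k\ge0}\Big(\frac{a-1}{a+1}\Big)^k\varphi_k. $$
For $\re\theta>0$ put $r=(\theta-1)/(\theta+1)$, and define the holomorphic
function
$$ F_n(\theta)=(1-r)^n\sum_{k\ge0}\binom{k+n-1}k\,r^k\,
m\Big(\frac n{2k+n}\Big). $$
By orthogonality, for $\re a>0$ and $\re b>0$,
$$ \int_{\C^n}\big(m(nL^{-1})f_a\big)f_b
=F_n\Big(\frac{1+ab}{a+b}\Big)\int_{\C^n}f_af_b. $$
Choose $b=p\re a-a$. Then $\int f_af_b=\|f_a\|_p\|f_b\|_{p'}$, and
$(1+ab)/(a+b)=w(a)$. Hence $|F_n|\le C$ on $H$.

For real $\theta\ge1$, the weights in the definition of $F_n(\theta)$ form a
negative binomial distribution. Under it $k/n$ tends to $(\theta-1)/2$ in
probability, so $F_n(\theta)\to m(1/\theta)$. The interior of $H$ is connected
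and contains $[1,\infty)$. By Vitali's theorem, $F_n$ converges there to a
holomorphic extension of $m(1/\theta)$ bounded by $C$. This gives the extension
to the right lobe of $\Sigma_p$. The frequency $\lambda=-1$ gives the extension
to the left lobe in the same way.
\end{proof}

\end{document}
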